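\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\HY}{\mathrm{HY}}
\newcommand{\FT}{\mathfrak{F}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}

\title{Palindromic link homology by skein induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the super-polynomial of a knot is invariant under
$q\to t/q$. On the totally reduced Khovanov--Rozansky complex of a closed braid
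we write down a quadratic operator $F$, a version of the operator of Gorsky,
Hogancamp and Mellit, and we prove its hard Lefschetz property by induction on
the number of crossings. The induction ends at diagrams of unlinks, whose
homology lies in a single $q$-degree. For this reason we never need to know how
$F$ behaves under Reidemeister or Markov moves. The Fourier symmetry of the
$y$-ified homology of links follows.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY-PT polynomial satisfies $P_K(a,q)=P_K(a,-1/q)$ for a simple reason:
the identity holds for unlinks, and the skein relation carries it from unlinks
to all links. The purpose of this note is to run the same induction in
triply-graded homology.

This homology has an algebraic construction, due to Khovanov and Rozansky
\cite{KR08,Kh07}, and a geometric one, due to Oblomkov and Rozansky
\cite{OR16}. The two are isomorphic \cite{OR20}, so they assign to a knot $K$
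the same Poincar\'e polynomial $\calP_K(a,q,t)$, known as the super-polynomial.

\begin{theorem}\label{thm:main}
For every knot $K$ we have
\[\calP_K(a,q,t)=\calP_K(a,tq^{-1},t).\]
\end{theorem}

Dunfield, Gukov and Rasmussen \cite{DGR06} conjectured this identity. Oblomkov
and Rozansky \cite{OR19} proved it by means of a Fourier transform on
equivariant matrix factorizations. Gorsky, Hogancamp and Mellit \cite{GHM21}
later found an algebraic proof. Theirs is the simplest earlier proof known to
us, and it is our starting point.

As in \cite{GHM21}, we work with the algebraic construction. The only theorem
about it that we quote is that it defines a link invariant
(Theorem~\ref{thm:inv}). The comparison theorem of \cite{OR20}, which we do not
reprove, is used once, to restate the result for the geometric homology.

\subsection{An operator on the totally reduced homology}

Let $D$ be a closed braid diagram with $n$ strands, $N$ crossings and $\ell$
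components, and put
\begin{equation}\label{eq:mu}
\mu(D)=\tfrac12(N+\ell-n)\in\mathbb{Z}.
\end{equation}
The complex of $D$ carries an action of variables $x_1,\dots,x_\ell$, one for
each component. The homology $\hH(D)$ of the Koszul complex of these variables
is the \emph{totally reduced homology}. It is graded by \emph{weight}, which is
half of the $q$-degree before normalization, and we write $\hH(D)_w$ for the
part of weight $w$. Formula \eqref{eq:F} below defines an operator $F$ on
$\hH(D)$ of degree $q^4t^{-2}$.

\begin{theorem}\label{thm:lef}
For every closed braid diagram $D$ the space $\hH(D)$ is finite-dimensional,
and for all $j\ge0$ the map
\[F^j\colon \hH(D)_{\mu(D)-j}\to\hH(D)_{\mu(D)+j}\]
is an isomorphism.
\end{theorem}

The proof has three steps. A crossing change fits into a short exact sequence
that commutes with $F$ (Lemma~\ref{lem:skein}). A linear change of odd
variables expresses the remaining term of the sequence through the smoothed
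diagram (Proposition~\ref{prop:smooth}). Finally, for any diagram of an unlink
$\hH(D)$ is concentrated in weight $\mu(D)$, so the statement holds whatever
the operator $F$ is.

\subsection{Fourier transform for links}

The $y$-ified homology $\HY(L)$ of Gorsky and Hogancamp \cite{GH22} is a module
over $\CC[x_1,y_1,\dots,x_\ell,y_\ell]$, where $\deg x_k=q^2$ and
$\deg y_k=q^{-2}t^2$. Theorem~\ref{thm:lef} also implies its symmetry, which
was first proved in \cite{GHM21}.

\begin{theorem}\label{thm:links}
For every link $L$ there is a linear automorphism $\FT$ of $\HY(L)$ that
transforms the degrees by $q\to tq^{-1}$ and satisfies
$\FT x_k=y_k\FT$ and $\FT y_k=-x_k\FT$.
\end{theorem}

\subsection{Relation with earlier work}

Three ideas are taken from \cite{GHM21}, which in turn builds on
\cite{Mellit19}. They are to deduce the symmetry from a hard Lefschetz
property, to build the operator from products of two dot-sliding homotopies,
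and to propagate the property along skein triangles by the five lemma. In
\cite{GHM21} the operator is carried through braid relations and Markov moves.
This is done with a dg algebra, a coproduct on it that is associative up to
weak equivalence, and a localized category of dg modules. The induction there
ends at a family of basic objects, which are then classified and computed. The
second and third steps above are our contribution, and they make all of these
constructions unnecessary.

The dot-sliding homotopies are standard, see \cite{BS15,GH22}. Our conventions
for them are close to those of \cite{CG22}. An analogue of the operator of
\cite{GHM21} in Khovanov homology is constructed in \cite{Sano26}. Totally
reduced homology and its skein sequence appear in the work of Rasmussen
\cite{Ras15} on $\mathfrak{sl}_N$ homology. The two cases of
Proposition~\ref{prop:smooth} parallel the two skein sequences of knot Floer
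homology \cite{OS07}. The induction scheme is the classical one for the
HOMFLY-PT polynomial \cite{LM87}.

\section{The complex of a closed braid}

\subsection{Notations}

We work over $\CC$. Our complexes are graded by \emph{degree} and by
\emph{weight}. The differential $d$ raises the degree by one and preserves the
weight. All signs, including those in commutators, are governed by the degree.
The symbol $\{1\}$ raises the weight by one.

Let $R=\CC[z_1,\dots,z_n]$, with each $z_j$ of weight $1$. On an $R$-bimodule
$P$ we write $z_j$ and $z'_j$ for the left and the right action. The Hochschild
homology of $P$ is the homology of the Koszul complex
$P\ot\Lambda[\theta_1,\dots,\theta_n]$ of the operators $z_j-z_j'$. We give the
$\theta_j$ weight and degree zero, and we call their number the
\emph{$a$-degree}. All maps between Hochschild homology groups below preserve
the $a$-degree.

\subsection{Crossings}

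Fix $1\le i<n$. Let $B=R\ot_{R^{s_i}}R$, where $s_i$ transposes $z_i$ and
$z_{i+1}$, and put $\delta=z_i-z'_{i+1}$. On both $R$ and $B$ we have
\begin{equation}\label{eq:rel}
z_j=z_j'\quad(j\ne i,i+1),\qquad z_i+z_{i+1}=z_i'+z_{i+1}',\qquad
(z_i-z_i')\,\delta=0.
\end{equation}
The bimodule maps $m\colon B\to R$, $1\ot1\mapsto1$, and $\Delta\colon R\to B$,
$1\mapsto\delta\cdot(1\ot1)$, satisfy $m\Delta=\delta$ and $\Delta m=\delta$.

We use four complexes, each placed in degrees $-1$ and $0$ and each equipped
with a map $h$ in the direction opposite to $d$:
\[
\begin{array}{lll}
T_+=[B\to R], & d=m, & h=\Delta,\\[2pt]
T_-=[R\{1\}\to B],\qquad & d=\Delta,\qquad & h=m,\\[2pt]
T_\circ=[R\{1\}\to R], & d=\delta, & h=1,\\[2pt]
T_\bullet=[B\to B], & d=1, & h=\delta.
\end{array}
\]
Here $T_\pm$ are the Rouquier complexes of the braids $\sigma_i^{\pm1}$, and
$T_\bullet$ is contractible. In each case $h$ has degree $-1$ and weight $1$,
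and
\begin{equation}\label{eq:h}
h^2=0,\qquad dh+hd=\delta,\qquad (z_i-z_i')\,h=0.
\end{equation}
The last relation follows from \eqref{eq:rel} for $T_\bullet$. In the other
cases it holds because the source or the target of $h$ is a copy of $R$.

\begin{lemma}\label{lem:skein}
There is an exact sequence of complexes of graded bimodules
\[0\to T_-\to T_\circ\oplus T_\bullet\to T_+\to0\]
which splits in each degree and whose maps commute with $h$.
\end{lemma}

\begin{proof}
We write a map as the pair of its components in degrees $-1$ and $0$. Since
$m\Delta=\delta$ and $\Delta m=\delta$, each of the four maps
\[T_-\xrightarrow{(1,m)}T_\circ\xrightarrow{(\Delta,1)}T_+,\qquad
T_-\xrightarrow{(\Delta,1)}T_\bullet\xrightarrow{(1,m)}T_+\]
commutes with $d$ and $h$. Both compositions equal $(\Delta,m)$. We form the
sequence from these maps, changing the sign of the last one. In each degree it
has the form $0\to P\to P\oplus P'\to P'\to0$, with maps $p\mapsto(p,fp)$ and
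$(p,p')\mapsto\pm(fp-p')$, where $f$ is $\Delta$ or $m$. Such a sequence is
split exact.
\end{proof}

\subsection{Diagrams}\label{sec:diagrams}

A \emph{diagram} $D$ is the projection of a closed braid together with a label
$+$, $-$, $\circ$ or $\bullet$ at each crossing. If all labels are $\pm$, it is
an ordinary closed braid diagram, and we call it a \emph{link diagram}. The
strands go straight through every crossing, whatever its label. Thus the
components of $D$ and the number $\mu(D)$ do not depend on the labels.

Take the tensor product over $R$ of the complexes of all crossings, in the
order of the braid word, and apply Hochschild homology to each term. We denote
the resulting complex by $M(D)$ and its homology by $\rmH(D)$.

Consider a crossing $c$ of the strands in positions $i$ and $i+1$. We call its
incoming edges $e_1,e_2$ and its outgoing edges $e_3,e_4$. They correspond, in
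this order, to the variables $z_i,z_{i+1},z'_i,z'_{i+1}$ of the tensor factor
of $c$. Every edge $e$ of $D$ gives a well-defined chain endomorphism $z_e$ of
$M(D)$, by the first relation in \eqref{eq:rel} and because the left and right
actions of $R$ agree on Hochschild homology. The map $h$ in the factor of $c$
gives an odd operator $h_c$ on $M(D)$.

By the sign rule, the operators $h_c$ of different crossings anticommute. Hence
the $z_e$ and the $h_c$ generate a graded commutative algebra $\calA(D)$ of
operators. It is a dg algebra with the differential $\partial f=[d,f]$, and
$M(D)$ is a dg module over it.

There are two \emph{passages} through $c$: one from $e_1$ to $e_4$ and one from
$e_2$ to $e_3$. We set $\xi_p=h_c$ for the first passage and $\xi_p=-h_c$ for
the second. Let $z_p^{\mathrm{in}}$ and $z_p^{\mathrm{out}}$ be the variables
of the edges before and after a passage $p$. Then \eqref{eq:rel} and
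\eqref{eq:h} give
\begin{equation}\label{eq:pass}
\partial\xi_p=z_p^{\mathrm{in}}-z_p^{\mathrm{out}},\qquad
\sum_p(z_p^{\mathrm{in}}+z_p^{\mathrm{out}})\,\xi_p=0,
\end{equation}
where the sum runs over all passages of $D$. Indeed, the two passages through
$c$ contribute
$(z_{e_1}+z_{e_4}-z_{e_2}-z_{e_3})h_c=2(z_{e_1}-z_{e_3})h_c=0$ to the sum.

\subsection{Link invariant}

By \eqref{eq:pass}, all edges of the $k$-th component act on $\rmH(D)$ by the
same operator $x_k$. We record $a$-degree $r$, weight $w$ and degree $s$ by the
monomial $a^rq^{2w}t^s$. For a link diagram with writhe $\mathrm{wr}(D)$, the
\emph{normalized} grading is obtained by multiplying this monomial by
\begin{equation}\label{eq:norm}
a^{-(\mathrm{wr}(D)+n-\ell)/2}\,(q^{-2}t)^{\mu(D)}.
\end{equation}

\begin{theorem}[\cite{KR08,Kh07}; see \cite{KR16} for the module structure]
\label{thm:inv}
Let $D$ be a link diagram. Up to isomorphism, the
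$\CC[x_1,\dots,x_\ell]$-module $\rmH(D)$ with its normalized grading depends
only on the oriented link with numbered components that $D$ represents.
\end{theorem}

The factor \eqref{eq:norm} is the usual normalization, written in our
conventions. It accounts for the following shifts. The complex $T_+\ot_RT_-$ is
homotopy equivalent to $R\{1\}$ placed in degree $-1$. A positive stabilization
raises the $a$-degree by one, a negative one preserves it, and neither changes
the weight or the degree. The remaining braid relations and cyclic rotation of
the braid word cause no shift.

\section{Lefschetz operator}

\subsection{Koszul variables}\label{sec:koszul}

Let $\calA$ be a graded commutative dg algebra, let $M$ be a dg module over it,
and let $f_1,\dots,f_r\in\calA$ be closed elements of degree $0$ and weight
$1$. We adjoin to $\calA$ odd variables $\eta_1,\dots,\eta_r$ of degree $-1$
and weight $1$ with $\partial\eta_j=f_j$, and we set
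\[M[\eta]=\calA[\eta]\ot_{\calA}M=\Lambda[\eta_1,\dots,\eta_r]\ot M.\]
Adjoining one variable $\eta_j$ amounts to taking the cone of $f_j$. In
particular, if $M$ is acyclic, then so is $M[\eta]$. Also, if $f_1,\dots,f_r$
is a regular sequence on $H(M)$, then
\begin{equation}\label{eq:regular}
H(M[\eta])=H(M)/(f_1,\dots,f_r)H(M).
\end{equation}

A \emph{change of variables} is a substitution
$\eta'_j=\sum_kc_{jk}\eta_k+g_j$, where $(c_{jk})$ is an invertible complex
matrix and the $g_j\in\calA$ have degree $-1$ and weight $1$. The $\eta'_j$ are
again free exterior generators of $\calA[\eta]$ over $\calA$, and
$\partial\eta_j'\in\calA$. Therefore $\calA[\eta]=\calA[\eta']$ and
$M[\eta]=M[\eta']$.

\subsection{Definition of the operator}

Let $\gamma$ be a path that follows a component of $D$ in the direction of its
orientation, and let $p_1,\dots,p_r$ be its consecutive passages. We put
\[\xi_\gamma=\sum_j\xi_{p_j},\qquad
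\omega_\gamma=\sum_{j<j'}\xi_{p_j}\xi_{p_{j'}}.\]
If $\gamma$ runs from an edge $e$ to an edge $e'$, then
$\partial\xi_\gamma=z_e-z_{e'}$. For a path $\gamma$ followed by a path
$\gamma'$ we have
\begin{equation}\label{eq:concat}
\xi_{\gamma\gamma'}=\xi_\gamma+\xi_{\gamma'},\qquad
\omega_{\gamma\gamma'}=\omega_\gamma+\omega_{\gamma'}+\xi_\gamma\xi_{\gamma'}.
\end{equation}

Choose a \emph{base edge} on each component. From now on $x_k\in\calA(D)$
denotes the variable of the base edge of the $k$-th component, and
$\xi_k,\omega_k$ denote the elements attached to the loop that starts on this
edge and runs once around the component. The totally reduced complex is
\[\hM(D)=M(D)[\eta_1,\dots,\eta_\ell],\qquad\partial\eta_k=x_k,\]
and $\hH(D)$ is its homology. We define
\begin{equation}\label{eq:F}
F=F_D=\sum_{k=1}^\ell(\omega_k-2\eta_k\xi_k)\in\calA(D)[\eta].
\end{equation}
This element has weight $2$ and degree $-2$.

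\begin{proposition}\label{prop:F}
The operator $F$ commutes with the differential of $\hM(D)$. Up to isomorphism,
the pair $(\hM(D),F)$ does not depend on the base edges.
\end{proposition}

\begin{proof}
Let $p$ be a passage on the $k$-th loop. The sum of $\partial\xi_{p'}$ over the
passages $p'$ before $p$ is $x_k-z_p^{\mathrm{in}}$, and the sum over the
passages after $p$ is $z_p^{\mathrm{out}}-x_k$. By the Leibniz rule,
\[\partial\omega_k
=\sum_p\bigl((x_k-z_p^{\mathrm{in}})-(z_p^{\mathrm{out}}-x_k)\bigr)\xi_p
=2x_k\xi_k-\sum_p(z_p^{\mathrm{in}}+z_p^{\mathrm{out}})\,\xi_p,\]
where $p$ runs over the passages of this loop. Since $\partial\xi_k=0$, we also
have $\partial(\eta_k\xi_k)=x_k\xi_k$. Summing over $k$ and using
\eqref{eq:pass}, we get $\partial F=0$.

Now move one base edge from $e$ to $e'$. Write the loop as $\gamma\gamma'$,
where $\gamma$ runs from $e$ to $e'$, and put $u=\xi_\gamma$,
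$v=\xi_{\gamma'}$. If $\eta$ is the Koszul variable of this component, then
$\eta'=\eta-u$ satisfies $\partial\eta'=z_{e'}$ and
\[\omega_\gamma+\omega_{\gamma'}+uv-2\eta(u+v)
=\omega_{\gamma'}+\omega_\gamma+vu-2\eta'(v+u).\]
By \eqref{eq:concat}, the two sides are the contributions of this component to
$F$ for the base edges $e$ and $e'$. So the change of variables
$\eta\to\eta'$ gives the required isomorphism.
\end{proof}

\subsection{Smoothing a crossing}

Let $D_\circ$ be a diagram with a crossing $c$ labeled $\circ$, and let
$D_\parallel$ be its oriented smoothing at $c$, obtained by deleting this
letter from the braid word. Let $\Lambda[\alpha,\alpha']$ be the exterior
algebra on two variables of degree $-1$ and weight $1$, with zero differential.

\begin{proposition}\label{prop:smooth}\leavevmode
\begin{enumerate}
\item If the two strands at $c$ lie on the same component of $D_\circ$, then
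$\mu(D_\circ)=\mu(D_\parallel)$ and
\[(\hM(D_\circ),F)\cong(\hM(D_\parallel),F).\]
\item If they lie on different components, then
$\mu(D_\circ)=\mu(D_\parallel)+1$ and
\[(\hM(D_\circ),F)\cong
\bigl(\Lambda[\alpha,\alpha']\ot\hM(D_\parallel),\ \alpha\alpha'\ot1+1\ot F\bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
Smoothing lowers $N$ by one. It raises $\ell$ by one in the first case and
lowers it by one in the second. This gives the formulas for $\mu$.

Let $e_1,\dots,e_4$ be the edges at $c$, as in Section~\ref{sec:diagrams}. The
complex $T_\circ$ is $R$ with one Koszul variable $\eps$ adjoined, and $h$ is
multiplication by $\eps$. Hence $M(D_\circ)=M(D_\parallel)[\eps]$, with
\[z_{e_3}=z_{e_1},\qquad z_{e_4}=z_{e_2},\qquad h_c=\eps,\qquad
\partial\eps=z_{e_1}-z_{e_2}.\]
Thus $\hM(D_\circ)=M(D_\parallel)[\eps,\eta_1,\dots,\eta_\ell]$, and we may
change variables over $\calA(D_\parallel)$.

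Let $\gamma$ and $\gamma'$ be the paths that start on $e_4$ and $e_3$
respectively and stop when they first return to $c$. Put $u=\xi_\gamma$ and
$v=\xi_{\gamma'}$; these elements lie in $\calA(D_\parallel)$. Let $\Omega$ be
the sum of $\omega_\gamma+\omega_{\gamma'}$ and the contributions to $F$ of the
components that avoid $c$. By Proposition~\ref{prop:F} we are free to choose
the base edges.

(1) In this case $\gamma$ ends on $e_2$ and $\gamma'$ ends on $e_1$, so
$\partial u=\partial v=0$. Take $e_1$ as the base edge, with Koszul variable
$\eta$. The loop consists of four pieces, whose elements $\xi$ are
$\eps,u,-\eps,v$ in this order. By \eqref{eq:concat},
\[F_{D_\circ}=\Omega+2\eps u+uv-2\eta(u+v)=\Omega-2\eta'u-2\eta v,
\qquad\text{where }\ \eta'=\eta-\eps+\tfrac12v.\]
We have $\partial\eta'=z_{e_2}$ and $\partial\eta=z_{e_1}$. In $D_\parallel$
the paths $\gamma$ and $\gamma'$ are loops based on $e_2$ and $e_1$. So the
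change of variables $(\eps,\eta)\to(\eta',\eta)$ identifies $\hM(D_\circ)$ with
$\hM(D_\parallel)$, and $\Omega-2\eta'u-2\eta v$ is exactly $F_{D_\parallel}$.

(2) In this case $\gamma$ ends on $e_1$ and $\gamma'$ ends on $e_2$. Take
$e_1,e_2$ as base edges, with Koszul variables $\eta_1,\eta_2$. The two loops
consist of the pieces $\eps,u$ and $-\eps,v$. Therefore
\begin{align*}
F_{D_\circ}&=\Omega+\eps u-\eps v-2\eta_1(\eps+u)-2\eta_2(v-\eps)\\
&=\bigl(\Omega+uv-2\eta_2(u+v)\bigr)+\alpha\alpha',
\end{align*}
where
\[\alpha=\eps+u,\qquad\alpha'=u-v+2\eta_1-2\eta_2.\]
Since $-\partial u=\partial v=\partial(\eta_1-\eta_2)=\partial\eps$, both
$\alpha$ and $\alpha'$ are closed. In $D_\parallel$ the path $\gamma\gamma'$ is
a loop based on $e_2$, so the expression in parentheses is $F_{D_\parallel}$.
The change of variables $(\eps,\eta_1,\eta_2)\to(\alpha,\alpha',\eta_2)$ gives
the isomorphism.
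\end{proof}

\section{Symmetry}

\subsection{Lefschetz complexes}

Let $C$ be a complex with a chain endomorphism $F$ of weight $2$ and degree
$-2$. We say that $C$ is \emph{Lefschetz with center $\mu$} if $H(C)$ is
finite-dimensional and $F^j\colon H(C)_{\mu-j}\to H(C)_{\mu+j}$ is an
isomorphism for every $j\ge0$. The following two properties are standard.

\begin{lemma}\label{lem:lef}\leavevmode
\begin{enumerate}
\item Suppose that the maps in an exact sequence of complexes
$0\to C'\to C\to C''\to0$ commute with $F$. If two of the complexes are
Lefschetz with center $\mu$, then so is the third.
\item If $C$ and $C'$ are Lefschetz with centers $\mu$ and $\mu'$, then
$C\ot_\CC C'$ with the operator $F\ot1+1\ot F$ is Lefschetz with center
$\mu+\mu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $F^j$ maps the long exact sequence in weight $\mu-j$ to the
long exact sequence in weight $\mu+j$, and apply the five lemma. For (2), note
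that $C$ is Lefschetz with center $\mu$ exactly when $H(C)$ is a
finite-dimensional representation of $\slt$ in which the raising operator is
$F$ and the Cartan element acts on weight $w$ by $w-\mu$. The claim follows
from the K\"unneth formula.
\end{proof}

\subsection{Skein induction}

\begin{proof}[Proof of Theorem~\ref{thm:lef}]
We have to show that $\hM(D)$ is Lefschetz with center $\mu(D)$ for every link
diagram $D$.

Suppose first that $D$ represents an unlink. The homology of the trivial braid
on $\ell$ strands is
$\CC[x_1,\dots,x_\ell]\ot\Lambda[\theta_1,\dots,\theta_\ell]$, a free module
generated in weight $0$, and this braid has $\mu=0$. By Theorem~\ref{thm:inv},
$\rmH(D)$ is a free $\CC[x_1,\dots,x_\ell]$-module of rank $2^\ell$ generated
in weight $\mu(D)$. By \eqref{eq:regular}, the space $\hH(D)$ has dimension
$2^\ell$ and is concentrated in weight $\mu(D)$. For $j>0$ the source and the
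target of $F^j$ both vanish, so the claim holds for $D$.

For a general $D$ we use induction on the number $N$ of crossings. A diagram
with $N=0$ represents an unlink. Let $N>0$, choose any crossing of $D$, and let
$D_+,D_-,D_\circ,D_\bullet$ be the diagrams obtained by giving this crossing
each of the four labels. They all have the same number $\mu=\mu(D)$, and we use
the same base edges in all of them.

The sequence of Lemma~\ref{lem:skein} splits in each degree. Hence it stays
exact after we tensor it with the complexes of the other crossings and apply
Hochschild homology termwise. The resulting maps commute with all $z_e$ and all
$h_c$. We thus obtain an exact sequence
\[0\to\hM(D_-)\to\hM(D_\circ)\oplus\hM(D_\bullet)\to\hM(D_+)\to0\]
whose maps commute with $F$.

The complex $\hM(D_\bullet)$ is acyclic, since $T_\bullet$ is contractible. The
smoothing $D_\parallel$ is a link diagram with $N-1$ crossings, so the claim
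holds for it. The algebra $\Lambda[\alpha,\alpha']$ with the operator
$\alpha\alpha'$ is Lefschetz with center $1$. Therefore, by
Proposition~\ref{prop:smooth} and Lemma~\ref{lem:lef}(2), the complex
$\hM(D_\circ)$ is Lefschetz with center $\mu$. By Lemma~\ref{lem:lef}(1), the
claim holds for $D_+$ if and only if it holds for $D_-$.

Thus for diagrams with $N$ crossings the claim is unaffected by crossing
changes. Traverse the components of $D$ one after another, and change crossings
so that each is first met on its upper strand. The result is a closed braid
diagram of an unlink, and for such diagrams the claim is already proved.
\end{proof}

\subsection{Relation with the super-polynomial}

Let $D$ be a link diagram that represents a knot $K$. We first recall why
$\rmH(D)$ is free over $\CC[x_1]$. Write $R=\bar R\ot\CC[\bar z]$, where
$\bar z=(z_1+\dots+z_n)/n$ and $\bar R$ is generated by the differences
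$z_j-z_{j'}$. Since $\bar z$ is symmetric, the complexes $T_\pm$ are obtained
from complexes of $\bar R$-bimodules by tensoring with $\CC[\bar z]$. Hence
$M(D)$ has the Hochschild homology $\CC[\bar z]\ot\Lambda[\theta]$ of
$\CC[\bar z]$ as a tensor factor, and $\rmH(D)$ is free over $\CC[\bar z]$. As
$D$ has only one component, $\bar z$ acts on $\rmH(D)$ as $x_1$.

We may therefore write $\rmH(D)=\overline{\rmH}(K)\ot\CC[x_1]$. The
super-polynomial $\calP_K(a,q,t)$ is the graded dimension of
$\overline{\rmH}(K)$ in the normalized grading. Equivalently, it is $1-q^2$
times the graded dimension of $\rmH(D)$. In \cite{OR19} the super-polynomial is
defined in the same way from the geometric homology. The two definitions agree
by the following comparison theorem, which we quote from an arXiv preprint.

\begin{theorem}[{\cite[Theorem 1.0.1]{OR20}}]\label{thm:comp}
For every braid, the triply-graded homology of its closure defined in
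\cite{OR16} is isomorphic to the triply-graded homology defined in
\cite{KR08,Kh07}.
\end{theorem}

This statement does not involve the symmetry. In \cite{OR20} the symmetry
appears afterwards, as a corollary of the comparison together with \cite{OR19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:regular} we have $\overline{\rmH}(K)\cong\hH(D)$. In the
normalized grading, weight $\mu(D)+j$ corresponds to $q^{2j}$. The operator
$F^j$ preserves the $a$-degree and lowers the degree by $2j$. Hence
Theorem~\ref{thm:lef} shows that for $j\ge0$ the monomials
\[a^rq^{-2j}t^{s+2j}\qquad\text{and}\qquad a^rq^{2j}t^s\]
have the same coefficient in $\calP_K$. The substitution $q\to tq^{-1}$
exchanges these two monomials. This proves the theorem for the algebraic
homology, and by Theorem~\ref{thm:comp} for the geometric one.
\end{proof}

For example, in our conventions the closure of $\sigma_1^3$ has
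\[\calP_K=(1+a)\bigl(a^{-2}t^{-1}+a^{-1}(q^{-2}t+q^2t^{-1})\bigr).\]
Other common conventions remove the factor $1+a$ contributed by the unknot,
replace $a$ by a monomial in $a$ and $t$, or multiply $\calP_K$ by such a
monomial. These operations commute with the substitution $q\to tq^{-1}$.

\section{Fourier transform}

Let $D$ be a link diagram of $L$, and let $y_1,\dots,y_\ell$ be commuting
variables of weight $-1$ and degree $2$. The $y$-ified homology $\HY(L)$ of
\cite{GH22} is the homology of
\begin{equation}\label{eq:y}
\Bigl(M(D)\ot\CC[y_1,\dots,y_\ell],\ d+\sum_ky_k\xi_k\Bigr),
\end{equation}
with the grading normalized by \eqref{eq:norm}.

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $S=\CC[X_1,y_1,\dots,X_\ell,y_\ell]$, where the $X_k$ are new variables of
weight $1$ and degree $0$. On $C=\hM(D)\ot S$ consider the operators
\[d_C=d+\sum_k\Bigl(y_k\xi_k-X_k\frac{\partial}{\partial\eta_k}\Bigr),\qquad
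F_C=\tfrac12F+\sum_kX_k\frac{\partial}{\partial y_k}.\]
The complex $(C,d_C)$ is obtained from \eqref{eq:y} by adjoining the variables
$X_k$ and taking the cones of the injective maps $x_k-X_k$. Hence
$H(C)=\HY(L)$, with $X_k$ acting as $x_k$. The operator $F_C$ is a chain map,
because \eqref{eq:F} gives
\[[d_C,\tfrac12F]=\sum_kX_k\xi_k
=-\Bigl[d_C,\sum_kX_k\frac{\partial}{\partial y_k}\Bigr].\]

Let $I\subset S$ be the ideal generated by all the variables. Both $d_C$ and
$F_C$ preserve $I^rC$, and $I^rC/I^{r+1}C=\hM(D)\ot(I^r/I^{r+1})$. Each pair
$X_k,y_k$ spans the standard representation of $\slt$, with raising operator
$X_k\,\partial/\partial y_k$. So $I^r/I^{r+1}$ is Lefschetz with center $0$. By
Theorem~\ref{thm:lef} and Lemma~\ref{lem:lef}, every quotient $C/I^rC$ is
Lefschetz with center $\mu(D)$.

Let $\tau$ be the sum of the weight and the degree. It is preserved by $F_C$,
it is bounded below on $\hM(D)$, and it equals $1$ on $X_k$ and $y_k$. Thus for
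a fixed value of $\tau$ the homology of $C$ agrees with that of $C/I^rC$ when
$r$ is large. It follows that each piece of $\HY(L)$ with fixed $\tau$ and
fixed $a$-degree is a finite-dimensional representation of $\mathrm{SL}_2$. Its
raising operator is $F_C$, and its Cartan element is the normalized weight.

We have $[F_C,y_k]=X_k$ and $[F_C,X_k]=0$. Hence the multiplication map
$(\CC x_k\oplus\CC y_k)\ot\HY(L)\to\HY(L)$ commutes with the raising operator
and with the Cartan element. It is therefore $\mathrm{SL}_2$-equivariant, since
in a finite-dimensional representation a highest vector of weight zero is
invariant. Let $\FT$ be the action of the element of $\mathrm{SL}_2$ that sends
$x_k$ to $y_k$ and $y_k$ to $-x_k$. It satisfies the required relations. It
also changes the sign of the normalized weight and preserves $\tau$ and the
$a$-degree, so it transforms the degrees by $q\to tq^{-1}$.
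\end{proof}

\section{Further directions}

\subsection{Invariance of the operator}

We have not shown that $F$ is independent of the diagram, since the symmetry
does not require it. For the operator on $y$-ified homology, and for a family
of higher operators, invariance is proved in \cite{GHM21}.

\subsection{Relation with dualizable homology}

Oblomkov and Rozansky \cite{OR19} prove the analogue of
Theorem~\ref{thm:links} for their dualizable homology $\mathrm{HXY}(L)$, and
they conjecture that $\mathrm{HXY}(L)=\HY(L)$. We make no claim about
$\mathrm{HXY}(L)$ here. It would be interesting to realize the relations
\eqref{eq:h} and Lemma~\ref{lem:skein} directly in their category of matrix
factorizations, and to compare the resulting symmetry with their Fourier
transform.

\end{document}
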